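\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

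\title[A faithful bi-Lipschitz action of the mapping class group]{A Faithful Bi-Lipschitz Action of the Mapping Class Group $\mathrm{Mod}(S_g)$ on the $(2g-1)$-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\Mod(S_g)$ acts faithfully by bi-Lipschitz homeomorphisms on the round $(2g-1)$-sphere for every $g\geq 2$. This strengthens a theorem of Wang, who obtained a faithful action by homeomorphisms by blowing up the symplectic action. For $g\geq 3$ we show that no blow-up of the symplectic action is both faithful and $C^1$. Our construction also shows that, for $m\geq3$, the least dimension of a sphere on which $\Out(F_m)$ acts faithfully is $m-1$.
\end{abstract}
\maketitle

\section{Introduction}

Write $S_g$ for the closed orientable surface of genus $g$, $\Mod(S_g)$ for its mapping class group, and $\Mod^\pm(S_g)$ for the extended group that includes the orientation-reversing classes. Write $\Sph^n$ for the round unit sphere in $\R^{n+1}$. The action of $\Mod^\pm(S_g)$ on the rays of $H_1(S_g;\R)$ is a real-analytic action on $\Sph^{2g-1}$, which we call the \emph{symplectic action}. Its kernel is the Torelli group $\cI(S_g)$.

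This paper concerns the regularity of faithful actions of $\Mod(S_g)$ on spheres. Chen and Lanier \cite{CL} proved that the dimension needed for a nontrivial action tends to infinity with $g$, and conjectured that a faithful action needs dimension $6g-7$. Wang \cite{W} disproved this conjecture by constructing a faithful action by homeomorphisms on $\Sph^{2g-1}$ for $g\geq3$. That action is a blow-up of the symplectic action, in the following sense. Given actions $\rho$ and $\rho_0$ of a group $G$ by homeomorphisms of $\Sph^n$, we call $\rho$ a \emph{blow-up} of $\rho_0$ if there is a continuous map $h\colon\Sph^n\to\Sph^n$ such that
\[
h\rho(f)=\rho_0(f)h\qquad(f\in G)
\]
and $h^{-1}(z)$ is a single point for all $z$ outside a countable set.

Blow-ups of dense orbits on spheres go back to Denjoy in dimension one. In higher dimensions they were used by Bowden and Mann \cite{BM}, whose construction Wang follows, and by Connell, Islam, Nguyen and Spatzier \cite{CINS}. These constructions produce actions by homeomorphisms. Our main result is that a faithful action exists in the bi-Lipschitz category, with no increase in dimension.

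\begin{theorem}\label{main}
For $g\geq2$, the group $\Mod^\pm(S_g)$ acts faithfully on $\Sph^{2g-1}$ by bi-Lipschitz homeomorphisms, with $\Mod(S_g)$ preserving orientation.

Moreover, there is a sequence $\rho_j$ of such actions, each a blow-up of the symplectic action $\rho_0$, such that for every $f\in\Mod^\pm(S_g)$ the maps $\rho_j(f)$ have bounded bi-Lipschitz constants and converge uniformly to $\rho_0(f)$.
\end{theorem}

The next theorem shows that the regularity of these blow-ups cannot be raised to $C^1$, and that the convergence cannot be raised to convergence in the Lipschitz norm. Here the Lipschitz norm of a map $\Sph^{2g-1}\to\R^{2g}$ is the sum of its supremum norm and its Lipschitz constant.

\begin{theorem}\label{rigid}
Let $g\geq3$, and let $\rho_0$ be the symplectic action.
\begin{enumerate}
\item Let $G\leq\Mod(S_g)$ have finite index. Every action of $G$ by $C^1$ diffeomorphisms of $\Sph^{2g-1}$ that is a blow-up of $\rho_0|_G$ is trivial on $G\cap\cI(S_g)$.
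\item Let $\rho_j$ be any bi-Lipschitz actions of $\Mod(S_g)$ on $\Sph^{2g-1}$ such that $\rho_j(f)-\rho_0(f)\to0$ in the Lipschitz norm for every $f$. Then $\rho_j$ is trivial on $\cI(S_g)$ for all large $j$.
\end{enumerate}
\end{theorem}

For comparison, Souto \cite{Sou} showed that in large genus the standard action of $\Mod(S_g)$ on the unit tangent bundle of $S_g$ is not homotopic to a smooth action. Part (2) is in the spirit of the Lipschitz local rigidity of boundary actions of uniform lattices, due to Kapovich, Kim and Lee \cite{KKL}.

Theorem \ref{main} is a special case of a theorem about extensions with left-orderable kernel, Theorem \ref{general}. In the following cases that theorem meets a known lower bound.

\begin{corollary}\label{sharp}
The least dimension of a sphere admitting a faithful action by homeomorphisms is $3$ for $\Mod(S_2)$, and is $m-1$ for $\Out(F_m)$ and for $\Aut(F_m)$ when $m\geq3$. In each case it is attained by a bi-Lipschitz action.
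\end{corollary}

Theorem \ref{general} also gives bi-Lipschitz actions of $\SL(m,\Z)$ on $\Sph^{m-1}$ with wandering balls, for $m\geq3$. Thus the classification of $C^r$ actions, $r>1$, by Brown, Rodriguez Hertz and Wang \cite{BRW} does not extend to bi-Lipschitz actions.

We do not settle the conjecture of \cite{CL,W} that $2g-1$ is the least dimension of a nontrivial action for all $g\geq3$. Also, Theorem \ref{rigid} concerns only blow-ups and perturbations of the symplectic action, so it does not answer the following question.

\begin{question}
For $g\geq 3$, does $\Mod(S_g)$ have any faithful $C^1$ action on $\Sph^{2g-1}$?
\end{question}

Our strategy follows the outline of \cite{W}: we replace the points of a free orbit by balls, and let the Torelli group act inside the balls by means of a left order. To obtain metric control, we choose an exponentially separated orbit, and we give the blown-up space an explicit metric for which all the lifted maps are Lipschitz. We let the Torelli group move only the radial coordinate of each ball, so that it commutes with the very distorted projective maps acting on the angular coordinate. An averaging argument of Deroin, Kleptsyn and Navas \cite{DKN} then makes the radial maps uniformly Lipschitz.

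The main difficulty is to prove that the resulting metric space is bi-Lipschitz equivalent to the round sphere. Near an inserted ball the metric is arbitrarily anisotropic, and since the orbit is dense, infinitely many further balls must be inserted there. Losing a fixed factor at each insertion would make the constants diverge. We construct a local model whose distortion does not depend on the anisotropy, and before each insertion we undo the distortion inherited from earlier stages, slowly and across many scales.

Section \ref{prelim} collects the facts we need about the groups involved and their orbits. Section \ref{blowup} constructs the metric blow-up and its bi-Lipschitz parametrization. Section \ref{balls} constructs the maps on the inserted balls. Section \ref{proofmain} proves Theorem \ref{main} and Corollary \ref{sharp}, and Section \ref{obstruction} proves Theorem \ref{rigid}.

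\section{Mapping Class Group Preliminaries}\label{prelim}

We state the classical results that we use, and then prove two lemmas about orbits of integer matrices on spheres.

\subsection{The symplectic representation and the Torelli group}
Let $H=H_1(S_g;\R)$, with intersection form $\omega$ and integral symplectic basis $a_1,b_1,\dots,a_g,b_g$. The group $\Mod^\pm(S_g)$ is finitely generated. Its action on $H$ is a homomorphism $\Psi$ to $\GL(2g,\Z)$ with kernel $\cI(S_g)$, and $\Psi(\Mod(S_g))=\Sp(2g,\Z)$; see \cite{FM}.

\begin{theorem}\label{orderable}
The group $\cI(S_g)$ is left-orderable for $g\geq2$. So are the kernels of $\Aut(F_m)\to\GL(m,\Z)$ and $\Out(F_m)\to\GL(m,\Z)$.
\end{theorem}

Indeed, $\cI(S_2)$ is free by a theorem of Mess \cite{Mess}. The other groups are residually torsion-free nilpotent by work of Andreadakis \cite{And} and Bass and Lubotzky \cite{BL}, and hence orderable; see \cite[Section 2]{W} for the case of $\cI(S_g)$.

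\begin{theorem}[Johnson \cite{J1,J3}]\label{johnson}
For $g\geq3$, the group $\cI(S_g)$ is finitely generated. As an $\Sp(2g,\Z)$-module, $H_1(\cI(S_g);\R)$ is isomorphic to the kernel $U$ of the contraction $\Lambda^3H\to H$.
\end{theorem}

\subsection{Superrigidity}

\begin{theorem}[{\cite[\S16]{BMS}, \cite{Mar}}]\label{super}
Let $\Gamma$ have finite index in $\Sp(4,\Z)$. Then $\Gamma$ is finitely generated and has finite abelianization. Every homomorphism $\Gamma\to\GL(n,\R)$ agrees on a finite-index subgroup with a rational representation of $\Sp(4,\R)$.
\end{theorem}

\subsection{Orbits on the sphere}
For an element $\gamma$ of a finitely generated group, $|\gamma|$ denotes its word length.

\begin{definition}
Let a finitely generated group $\Gamma$ act on $\Sph^n$. A point $x_0$ is \emph{Diophantine} if there is $C>1$ such that
\begin{equation}\label{dioph}
|\gamma x_0-\gamma'x_0|\geq C^{-\max(|\gamma|,|\gamma'|)}\qquad\text{whenever }\gamma\neq\gamma'.
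\end{equation}
\end{definition}

\begin{lemma}\label{diophlemma}
For $m\geq2$, every finitely generated subgroup of $\GL(m,\Z)$ has a Diophantine point in $\Sph^{m-1}$.
\end{lemma}

\begin{proof}
Let $\theta=2^{1/(2m)}$, an algebraic integer of degree $2m$. Put $v=(1,\theta,\dots,\theta^{m-1})$ and $x_0=v/|v|$. Let $\gamma\neq\gamma'$ and $\ell=\max(|\gamma|,|\gamma'|)$.

Suppose first that $\gamma v\wedge\gamma'v=0$. The rows of $\gamma^{-1}\gamma'$ give integer polynomials $p_0,\dots,p_{m-1}$ of degree less than $m$ with $p_i(\theta)=\theta^ip_0(\theta)$. These equations have degree less than $2m$, so they are polynomial identities. Taking $i=m-1$ shows that $p_0$ is constant. Hence $\gamma^{-1}\gamma'$ is scalar, so it equals $-I$, and the points $\gamma x_0$ and $\gamma'x_0$ are antipodal.

Otherwise some coordinate of $\gamma v\wedge\gamma'v$ is a nonzero element of $\Z[\theta]$. Its conjugates have modulus at most $C_1^\ell$ for a fixed $C_1$, and their product is a nonzero integer. Thus $|\gamma v\wedge\gamma'v|\geq C_1^{-(2m-1)\ell}$. The lemma follows, because $|\gamma v||\gamma'v|$ is at most exponential in $\ell$ and $|x-y|\geq|x\wedge y|$ for unit vectors.
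\end{proof}

\begin{lemma}\label{minimal}
Every orbit of a finite-index subgroup $\Gamma\leq\Sp(2g,\Z)$ is dense in $\Sph^{2g-1}$.
\end{lemma}

\begin{proof}
Let $z\in\Sph^{2g-1}$, and let $c$ be an integer vector with $\omega(c,z)\neq0$. For some $q\geq1$, the transvections $x\mapsto x+j\omega(c,x)c$ with $j\in q\Z$ lie in $\Gamma$. Hence the orbit of $z$ accumulates at $c/|c|$. Such points are dense.
\end{proof}

\section{Bi-Lipschitz Blow-up of a Countable Set}\label{blowup}

In this section $n\geq2$, and no group is involved. For a countable set $Z\subset\Sph^n$, let
\[
X(Z)=(\Sph^n\setminus Z)\sqcup\bigsqcup_{z\in Z}D_z,
\]
where $D_z$ is the closed unit ball of $T_z\Sph^n$. Let $\pi\colon X(Z)\to\Sph^n$ collapse each $D_z$ to $z$. Suppose that a radius $r_z>0$ is given for each $z\in Z$.

For $x\neq z$, put $u_z(x)=(x-z)/|x-z|\in\R^{n+1}$. In polar coordinates $x=(\cos t)z+(\sin t)u$, with $u\in\partial D_z$, we have $u_z=\cos(t/2)u-\sin(t/2)z$. Consequently, for $v\in T_x\Sph^n$,
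\begin{equation}\label{du}
|du_z(v)|^2=\cos^2(t/2)\,|du(v)|^2+\frac{dt(v)^2}{4}
=\frac{|v|^2}{|x-z|^2}-\Big(\frac1{|x-z|^2}-\frac14\Big)dt(v)^2 .
\end{equation}
In particular $|du_z(v)|\leq|v|/|x-z|$.

When $Z$ is finite, we give $\Sph^n\setminus Z$ the Riemannian metric
\begin{equation}\label{metric}
\|v\|^2=|v|^2+\sum_{z\in Z}r_z^2\,|du_z(v)|^2 .
\end{equation}
By \eqref{du}, this extends to the compact manifold with boundary obtained by adding the spheres $\partial D_z=\{t=0\}$, and it makes $\partial D_z$ a round sphere of radius $r_z$. We give $D_z$ its Euclidean metric scaled by $r_z$, and we give $X(Z)$ the path metric obtained by gluing these pieces. For $Z'\subset Z$, the collapsing map $X(Z)\to X(Z')$ is $1$-Lipschitz.

When $Z$ is infinite, we define $d(p,q)$ to be the supremum, over finite $Z'\subset Z$, of the distance between the images of $p$ and $q$ in $X(Z')$.

\begin{theorem}\label{sphere}
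Put $Q=n+10$. There are constants $K,E_*\geq 2$, depending only on $n$, with the following property. Let $E\geq E_*$ and $E_k=E^{2^k}$. Let $Z$ be the union of finite sets $\varnothing=Z_0\subset Z_1\subset\cdots$ such that, for each $k\geq1$:
\begin{enumerate}
\item distinct points of $Z_k$ are at Euclidean distance at least $E_k^{-1}$;
\item $r_z\leq E_k^{-Q}$ for $z\in Z_k\setminus Z_{k-1}$.
\end{enumerate}
Then $\sum_z r_z^2\leq1$, and there is a $K$-bi-Lipschitz homeomorphism $F\colon X(Z)\to\Sph^n$ with $|F-\pi|\leq1/E$.
\end{theorem}

We need two lemmas in Euclidean space. The first is the local model. Its constant does not depend on $\lambda$ or $\mu$, and this is essential. Let $\widehat{\R}^n$ denote $\R^n$ with the origin replaced by the closed unit ball $D$, attached along the sphere of directions $u=x/|x|$.

\begin{lemma}\label{model}
There is a constant $C=C(n)$ with the following property. Let $A=\diag(\mu,\lambda,\dots,\lambda)$ with $1\leq\mu\leq\lambda$, and let $0<r\leq1$. Then there is a homeomorphism $\Phi\colon\widehat{\R}^n\to\R^n$, smooth on $\R^n\setminus\{0\}$, such that:
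\begin{enumerate}
\item $\Phi(w)=rw$ for $w\in D$, and $\Phi(x)=Ax$ when $|Ax|\geq4\lambda r$;
\item on $\R^n\setminus\{0\}$, the quantities $|D\Phi(v)|^2$ and $|Av|^2+r^2|du(v)|^2$ agree up to a factor $C$;
\item $|D^2\Phi(x)|\leq C\lambda^3|x|^{-2}$ for $0<|x|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[4,\infty)$ and $-\frac12\leq\chi'\leq0$. Put
\[
R=|Ax|,\qquad s=s(R)=r\chi\big(R/(\lambda r)\big),
\]
so that $|s'|\leq\frac12$. Let $\theta$ and $\phi$ be the angles that $x$ and $Ax$ make with the positive first axis. The two vectors have the same azimuth $\xi\in\Sph^{n-2}$, and $\theta\mapsto\phi$ is an increasing diffeomorphism of $[0,\pi]$ fixing $\pi/2$. Define $\Phi(x)$ to be the point with modulus $R+s$, azimuth $\xi$ and polar angle
\[
\psi=\frac{R\phi+s\theta}{R+s}.
\]
The modulus increases strictly from $r$ to $\infty$ with $R$. For fixed $R$, the angle $\psi$ increases strictly from $0$ to $\pi$ with $\theta$, and $\psi\to\theta$ uniformly as $R\to0$. Hence setting $\Phi(w)=rw$ on $D$ gives a homeomorphism satisfying (1).

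An equivalent formula is
\[
\Phi(x)=(R+s)\,\Sigma\Big(\frac{R}{R+s},\ u,\ \frac{Ax}{R}\Big),
\]
where $\tau\mapsto\Sigma(\tau,u,u')$, $0\leq\tau\leq1$, is the shortest spherical geodesic from $u$ to $u'$. The map $\Sigma$ is smooth near the compact set where $\langle u,u'\rangle\geq0$, which contains all the arguments that occur. So $\Phi$ is smooth on $\R^n\setminus\{0\}$. Since $R\geq|x|$ and $s''=O(1/R)$, the $j$th derivatives of the three arguments are $O((\lambda/|x|)^j)$ for $j=1,2$. For $|x|\leq1$, the function $R+s$ and its first derivative are $O(\lambda)$, and its second derivative is $O(\lambda^2/|x|)$. This proves (3).

By continuity it suffices to check (2) away from the first axis. There we have
\begin{align*}
|A\,dx|^2&=dR^2+R^2d\phi^2+R^2\sin^2\phi\,|d\xi|^2,\\
|du|^2&=d\theta^2+\sin^2\theta\,|d\xi|^2,\\
|d\Phi|^2&=(1+s')^2dR^2+(R+s)^2d\psi^2+(R+s)^2\sin^2\psi\,|d\xi|^2,
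\end{align*}
and
\[
(R+s)\,d\psi=R\,d\phi+s\,d\theta+\big(\phi-\psi+s'(\theta-\psi)\big)\,dR .
\]
The last coefficient is bounded by $\pi$, and $d\phi$ is a positive multiple of $d\theta$. Thus the sum of the first two terms of $|d\Phi|^2$ is comparable, with absolute constants, to $dR^2+R^2d\phi^2+s^2d\theta^2$. For the third term we may assume by symmetry that $\theta,\phi,\psi\leq\pi/2$. Each of these angles is then comparable to its sine, so $(R+s)\sin\psi$ is comparable to $R\sin\phi+s\sin\theta$. Altogether $|d\Phi|^2$ is comparable to $|A\,dx|^2+s^2|du|^2$.

Finally, where $s\neq r$ we have $|x|\geq R/\lambda\geq r$, and hence $r|du(v)|\leq|v|\leq|Av|$. We may therefore replace $s$ by $r$, which proves (2).
\end{proof}

The second lemma removes a bounded linear distortion at almost no cost. Fix a smooth function $\zeta\colon\R\to[0,1]$ with $\zeta=0$ on $(-\infty,\frac23]$ and $\zeta=1$ on $[\frac56,\infty)$.

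\begin{lemma}\label{slow}
For each $L\geq1$ there is $C_L\geq 1$ with the following property. Let $P$ be a symmetric $n\times n$ matrix with eigenvalues in $[1/L,L]$. Let $0<a<b$, and suppose that $\eta=C_L/\log(b/a)\leq\frac12$. Then there is a diffeomorphism $\Theta$ of $\R^n$, equal to the identity for $|y|\leq a$ and to $P$ for $|y|\geq b$, such that $|D^2\Theta(y)|\leq C_L/|y|$ and
\[
(1-\eta)\min(|v|,|Pv|)\leq|D\Theta(v)|\leq(1+\eta)\max(|v|,|Pv|).
\]
\end{lemma}

\begin{proof}
Let $P_t=((1-t)I+tP^2)^{1/2}$ for $0\leq t\leq 1$. Then $|P_tv|$ lies between $|v|$ and $|Pv|$, and the first two derivatives of $P_t$ in $t$ are bounded in terms of $L$. Set
\[
\Theta(y)=P_{t(y)}\,y,\qquad t(y)=\zeta\Big(\frac{\log(|y|/a)}{\log(b/a)}\Big).
\]
We have $|Dt|=O(1/(|y|\log(b/a)))$ and $|D^2t|=O(|y|^{-2})$. Hence $D\Theta-P_{t(y)}=O_L(1/\log(b/a))$ and $D^2\Theta=O_L(1/|y|)$, which gives the estimates. In particular $\Theta$ is a proper local diffeomorphism of $\R^n$, and so it is a diffeomorphism.
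\end{proof}

We now parametrize the finite stages with a uniform constant.

\begin{proposition}\label{finite}
For suitable $K$ and $E_*$, the hypotheses of Theorem \ref{sphere} imply that $\sum_zr_z^2\leq1$, and that for every $k$ there is a $K$-bi-Lipschitz homeomorphism $F_k\colon X(Z_k)\to\Sph^n$ with $|F_k-\pi|\leq1/E$.
\end{proposition}

\begin{proof}
Let $C\geq1$ be the constant of Lemma \ref{model}, and put
\[
K_0=4\sqrt C,\qquad K_k=(1+2^{-k})K_{k-1},\qquad K=3K_0.
\]
Then $K_k\leq K$ for all $k$. All constants implied by $O(\cdot)$ below depend only on $n$, and $E_*$ is taken large compared with them. A volume count gives $\#Z_k=O(E_k^n)$, so
\begin{equation}\label{sumr}
\sum_{z\in Z_k\setminus Z_{k-1}}r_z^2=O(E_k^{-20}).
\end{equation}
In particular $\sum_zr_z^2\leq1$.

Write $\|\cdot\|_k$ for the metric \eqref{metric} of $Z_k$, and put $\delta_k(x)=\min(1,\dist(x,Z_k))$. We construct homeomorphisms $F_k$ by induction, starting from $F_0=\id$, so that:
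\begin{itemize}
\item[(a)] $F_k$ is smooth on $\Sph^n\setminus Z_k$, where $K_k^{-1}\|v\|_k\leq|DF_k(v)|\leq K_k\|v\|_k$;
\item[(b)] $F_k$ maps each $D_z$ onto a round ball by a $2$-bi-Lipschitz map;
\item[(c)] on $\Sph^n\setminus Z_k$, the covariant second derivative satisfies $|\nabla DF_k|\leq E_k^4\,\delta_k^{-2}$.
\end{itemize}
Note that (a) implies $|DF_k|=O(\delta_k^{-1})$. In the normal coordinates used below, the Christoffel symbols therefore contribute only $O(\delta_k^{-2})$ to the second derivative.

\smallskip\noindent\emph{Step 1: Localization.}
Suppose that $F_{k-1}$ is given. Write $M=E_k$, so that $E_{k-1}^4=M^2$, and call the points of $Z_k\setminus Z_{k-1}$ \emph{new}. For a new point $z$, let $B_z$ and $B_z'$ be the closed balls about $z$ of radii $\sigma=M^{-6}$ and $M^{-8}$. The balls $B_z$ are disjoint, and they lie at distance at least $1/(2M)$ from $Z_{k-1}$. By \eqref{sumr}, at any point $x$,
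\begin{equation}\label{tail}
\sum_{z\text{ new},\ x\notin B_z'}r_z^2|du_z(v)|^2=O(M^{-4})\,|v|^2 .
\end{equation}
Outside the balls $B_z$, including on the old balls $D_y$, we set $F_k=F_{k-1}$. Properties (a)--(c) hold there by \eqref{tail} and the induction hypothesis.

\smallskip\noindent\emph{Step 2: The data at a new point.}
Fix a new point $z$. Use normal coordinates centered at $z$ in the source and at $F_{k-1}(z)$ in the target. Let $f$ denote $F_{k-1}|_{B_z}$ in these coordinates, and put $T=Df(0)$. The image of $f$ has diameter $O(M^{-5})$, so both charts distort lengths by a factor $1+O(M^{-1})$ at most. By (c), on $B_z$ we have
\begin{equation}\label{taylor}
|D^2f|=O(M^4),\qquad|Df-T|=O(M^{-2}),\qquad|f(x)-Tx|=O(M^4|x|^2).
\end{equation}

Let $\|\cdot\|_*$ be the norm $\|\cdot\|_{k-1}$ at $z$, regarded as a constant norm in the chart. The metric $\|\cdot\|_{k-1}$ is induced by the map $x\mapsto(x,(r_yu_y(x))_{y\in Z_{k-1}})$ to Euclidean space, whose second derivative is $O(M^2)$ on $B_z$. Since $\|v\|_*\geq|v|$, it follows that
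\begin{equation}\label{frozen}
\|v\|_{k-1}=(1+O(M^{-1}))\,\|v\|_*\qquad\text{on }B_z .
\end{equation}

By \eqref{du}, we can write $\|v\|_*^2=\lambda^2|v|^2-\beta(v)$, where
\[
\lambda^2=1+\sum_{y\in Z_{k-1}}\frac{r_y^2}{|z-y|^2}\leq(2M)^2
\]
and $\beta$ is a positive semidefinite quadratic form of trace at most $\lambda^2-1$. At most one eigenvalue of $\beta$ exceeds $\lambda^2/2$. Choose the first coordinate axis along an eigenvector for the largest eigenvalue $\beta_1$. Put $\mu=(\lambda^2-\beta_1)^{1/2}\geq1$ and $A=\diag(\mu,\lambda,\dots,\lambda)$. Using (a) for the second pair of inequalities, we have
\begin{equation}\label{AT}
\|v\|_*\leq|Av|\leq\sqrt2\,\|v\|_*,\qquad K_{k-1}^{-1}\|v\|_*\leq|Tv|\leq K_{k-1}\|v\|_* .
\end{equation}
After an orthogonal change of the target coordinates, $T=PA$, where $P$ is symmetric with eigenvalues in $[1/(2K),2K]$.

\smallskip\noindent\emph{Step 3: Definition of $F_k$ over $B_z$.}
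Let $\Phi$ be given by Lemma \ref{model} for $A$ and $r=r_z$. Since $4\lambda r_z<M^{-8}$, we have $\Phi=A$ outside $B_z'$. Hence $\Phi$ maps the blown-up ball $B_z'$ onto $A(B_z')$, which lies in $\{|y|\leq2M^{-7}\}$. Let $\Theta$ be given by Lemma \ref{slow} for $P$, with $L=2K$, $a=2M^{-7}$ and $b=\sigma/2$. Here $b/a=M/4$, so $\eta=O(1/\log M)$. Define
\[
F_k(x)=\begin{cases}
\Theta(\Phi(x))&\text{if }x\in D_z\text{ or }0<|x|\leq\sigma/2,\\
Tx+\zeta(|x|/\sigma)\,(f(x)-Tx)&\text{if }\sigma/2\leq|x|\leq\sigma .
\end{cases}
\]
Since $\Theta\Phi=T$ for $|x|\geq\sigma/2$, the two formulas fit together smoothly. Also $F_k=f$ near $\partial B_z$, and $F_k=\Phi$ over $B_z'$.

The second formula defines a map $\tilde f$ on all of $B_z$. By \eqref{taylor}, it satisfies $|D\tilde f-T|=O(M^{-2})$ and $|D^2\tilde f|=O(M^4)$. As $|Tv|\geq|v|/K$ and $B_z$ is convex, $\tilde f$ is injective. It agrees with $f$ near $\partial B_z$, so it has the same image as $f$. The map $\Theta\Phi$ sends the blown-up ball of radius $\sigma/2$ homeomorphically onto the image of that ball under $T=\tilde f$. Doing this at every new point, we obtain a homeomorphism $F_k\colon X(Z_k)\to\Sph^n$.

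\smallskip\noindent\emph{Step 4: Estimates.}
Property (b) follows from Lemma \ref{model}(1). On $B_z'\setminus\{z\}$, formulas \eqref{du}, \eqref{tail}, \eqref{frozen} and \eqref{AT} show that $\|v\|_k^2$ and $|Av|^2+r_z^2|du(v)|^2$ agree up to a factor $4$. By Lemma \ref{model}(2), property (a) holds there with the constant $K_0$.

On $B_z\setminus B_z'$, the map $F_k$ is either $\Theta\circ A$ or $\tilde f$. So $|DF_k(v)|$ lies between $|Av|$ and $|Tv|$, up to a factor $1+O(1/\log M)$. Moreover $\|v\|_k=(1+O(M^{-1}))\|v\|_*$ there. By \eqref{AT}, property (a) holds with the constant $(1+O(1/\log M))K_{k-1}$. Since $\log M=2^k\log E$, this is at most $K_k$.

In coordinates, the second derivatives of $\Phi$, $\Theta\circ A$ and $\tilde f$ are $O(M^3|x|^{-2})$, $O(M^2|x|^{-1})$ and $O(M^4)$, respectively. Since $\delta_k(x)\leq|x|\leq M^{-6}$, each of these is $O(M^3\delta_k^{-2})$. This proves (c) and completes the induction.

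\smallskip
The $k$th step moves images by $O(E_k^{-5})$, so $|F_k-\pi|\leq1/E$. By (a) and (b), $F_k$ is $K$-Lipschitz on each piece of $X(Z_k)$ with its own path metric, and hence on $X(Z_k)$. Conversely, the round balls $F_k(D_z)$ cut a shortest geodesic of $\Sph^n$ into finitely many arcs, and $F_k^{-1}$ multiplies the length of each arc by at most $K$. Thus $F_k$ is $K$-bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $\pi_k\colon X(Z)\to X(Z_k)$ be the collapsing maps. They identify the set $X(Z)$ with the inverse limit of the compact spaces $X(Z_k)$. The distances $d(\pi_kp,\pi_kq)$ increase to $d(p,q)$, and they are bounded by Proposition \ref{finite}. So $d$ is a metric. It is complete: a Cauchy sequence $p_i$ converges in every $X(Z_k)$, the limits define a point $p$, and $d(p_i,p)\leq\liminf_jd(p_i,p_j)$.

Fix a nonprincipal ultrafilter on the positive integers, and let $F(p)$ be the limit of $F_k(\pi_kp)$ along it. Then $F$ is a $K$-bi-Lipschitz embedding with $|F-\pi|\leq1/E$. In particular $X(Z)$ is totally bounded, and hence compact.

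Given $y\in\Sph^n$, choose $p_k\in X(Z)$ with $F_k(\pi_kp_k)=y$, and let $p$ be the limit of $p_k$ along the ultrafilter. Since $|F_k(\pi_kp)-y|\leq Kd(p,p_k)$, we get $F(p)=y$. So $F$ is onto.
\end{proof}

\section{Lipschitz Actions on the Inserted Balls}\label{balls}

We treat the radial and angular coordinates of the balls separately. For the radial coordinate we induce an action on the interval, and then apply the averaging argument by which Deroin, Kleptsyn and Navas \cite{DKN} conjugate one-dimensional actions to Lipschitz ones.

\begin{lemma}\label{radial}
Let $G$ be finitely generated, and let $f\mapsto\bar f$ be a surjective homomorphism $G\to\Gamma$ with left-orderable kernel $N$. There are increasing homeomorphisms $c(f,\gamma)$ of $[0,1]$, for $f\in G$ and $\gamma\in\Gamma$, such that:
\begin{enumerate}
\item $c(f_1f_2,\gamma)=c(f_1,\bar f_2\gamma)\circ c(f_2,\gamma)$;
\item $c(f,\gamma)$ is bi-Lipschitz, with a constant that does not depend on $\gamma$;
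\item $c(f,1)\neq\id$ for $f\in N\setminus\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A countable left-orderable group acts faithfully on $[0,1]$ by increasing homeomorphisms; see for instance \cite[Lemma 4.1]{W}. Fix such an action of $N$. The induced $G$-space $G\times_N[0,1]$ is a disjoint union of oriented intervals $J_\gamma$, $\gamma\in\Gamma$. An element $f$ maps $J_\gamma$ increasingly onto $J_{\bar f\gamma}$, and $N$ acts faithfully on $J_1$.

On each $J_\gamma$ choose a probability measure $\ell_\gamma$ with full support and no atoms. Choose $0<\kappa<1$ with $S=\sum_{a\in G}\kappa^{|a|}<\infty$, and put
\[
\nu_\gamma=\frac1S\sum_{a\in G}\kappa^{|a|}\,(a^{-1})_*\ell_{\bar a\gamma}.
\]
This is again a probability measure on $J_\gamma$ with full support and no atoms. Substituting $a=bf$ gives
\[
f_*\nu_\gamma=\frac1S\sum_{b\in G}\kappa^{|bf|}\,(b^{-1})_*\ell_{\bar b\bar f\gamma},
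\qquad\text{so}\qquad
\kappa^{|f|}\nu_{\bar f\gamma}\leq f_*\nu_\gamma\leq\kappa^{-|f|}\nu_{\bar f\gamma}.
\]
Identify each $J_\gamma$ with $[0,1]$ by the distribution function of $\nu_\gamma$, and let $c(f,\gamma)$ be the map $f\colon J_\gamma\to J_{\bar f\gamma}$. It is $\kappa^{-|f|}$-bi-Lipschitz, and (1) and (3) hold by construction.
\end{proof}

For the angular coordinate we use the derivative. The metric \eqref{metric} was chosen so that the following estimate does not depend on the number or position of the balls.

\begin{lemma}\label{lift}
Let $\gamma\in\Diff^\infty(\Sph^n)$, let $L\geq 1$, and let $Z\subset\Sph^n$ be finite. Suppose that radii are given on $Z$ and on $\gamma Z$, with $\sum_{z\in Z}r_z^2\leq1$ and $r_{\gamma z}\leq Lr_z$. For $z\in Z$, let $c_z$ be an increasing $L$-Lipschitz homeomorphism of $[0,1]$. Consider the map $X(Z)\to X(\gamma Z)$ that equals $\gamma$ on $\Sph^n\setminus Z$ and is given on $D_z$ by
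\begin{equation}\label{ballmap}
tu\longmapsto c_z(t)\,\frac{D_z\gamma(u)}{|D_z\gamma(u)|}\in D_{\gamma z}\qquad(0\leq t\leq1,\ |u|=1).
\end{equation}
This map is Lipschitz, with a constant depending only on $\gamma$ and $L$.
\end{lemma}

\begin{proof}
Extend $\gamma$ to a smooth self-map of $\R^{n+1}$, and put $B(x,z)=\int_0^1D\gamma(z+t(x-z))\,dt$. Then $\gamma x-\gamma z=B(x,z)(x-z)$, so
\[
u_{\gamma z}(\gamma x)=\frac{B(x,z)u_z(x)}{|B(x,z)u_z(x)|}.
\]
The denominator equals $|\gamma x-\gamma z|/|x-z|$, which is bounded below. Letting $x\to z$ shows that our map is continuous along $\partial D_z$. Differentiating gives
\[
|d(u_{\gamma z}\circ\gamma)(v)|^2\leq C_\gamma\big(|v|^2+|du_z(v)|^2\big).
\]
Multiply by $r_{\gamma z}^2\leq L^2r_z^2$ and sum over $z$. Since $\sum r_z^2\leq1$, we get
\[
\|D\gamma(v)\|^2\leq|D\gamma(v)|^2+C_\gamma L^2\|v\|^2 .
\]
This is the required bound outside the balls. On $D_z$, the map $u\mapsto D_z\gamma(u)/|D_z\gamma(u)|$ is Lipschitz uniformly in $z$, the function $c_z$ is $L$-Lipschitz with $c_z(t)\leq Lt$, and the ratio of the radii is at most $L$. So the bound holds on every piece, and hence for the path metric.
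\end{proof}

\section{Faithful Bi-Lipschitz Action of \texorpdfstring{$\Mod(S_g)$}{Mod(Sg)} on \texorpdfstring{$\Sph^{2g-1}$}{S(2g-1)}}\label{proofmain}

We first prove a general extension theorem. It is a bi-Lipschitz counterpart of \cite[Theorems 3.1 and 5.1]{W}.

\begin{theorem}\label{general}
Let $n\geq2$, and let
\[
1\longrightarrow N\longrightarrow G\longrightarrow\Gamma\longrightarrow1
\]
be an exact sequence, with quotient map $f\mapsto\bar f$. Assume that $G$ is finitely generated, that $N$ is left-orderable, and that $\Gamma\leq\Diff^\infty(\Sph^n)$ has a Diophantine point $x_0$. Then there are faithful actions $\rho_j$ of $G$ on $\Sph^n$ and Lipschitz maps $h_j\colon\Sph^n\to\Sph^n$, for $j\geq1$, such that:
\begin{enumerate}
\item $\rho_j(f)$ is bi-Lipschitz, with a constant that does not depend on $j$;
\item $h_j\rho_j(f)=\bar fh_j$ for all $f\in G$;
\item $h_j^{-1}(z)$ is a closed $n$-ball for $z\in\Gamma x_0$, and a single point otherwise;
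\item $|h_j-\id|\leq2^{-j}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $E\geq E_*$ larger than the constant in \eqref{dioph}, and fix $j$. The orbit $Z=\Gamma x_0$ is free. For $k\geq1$ and $\gamma\in\Gamma$, put
\[
Z_k=\{\gamma x_0:|\gamma|<j2^k\},\qquad r_{\gamma x_0}=E^{-2Q(|\gamma|+j)},
\]
and put $Z_0=\varnothing$. Distinct points of $Z_k$ are at distance at least $E^{-j2^k}$. If $\gamma x_0\in Z_k\setminus Z_{k-1}$, then $2(|\gamma|+j)\geq j2^k$. So Theorem \ref{sphere} applies with $E^j$ in place of $E$. It gives a $K$-bi-Lipschitz homeomorphism $F\colon X(Z)\to\Sph^n$ with $|F-\pi|\leq E^{-j}$.

Let $f\in G$ act on $X(Z)$ as follows. On $\Sph^n\setminus Z$ it acts by $\bar f$. On $D_z$, where $z=\gamma x_0$, it acts by formula \eqref{ballmap} for the diffeomorphism $\bar f$, with $c_z=c(f,\gamma)$. By the chain rule and Lemma \ref{radial}(1), this is an action. It is faithful: if $\bar f\neq1$, then $f$ moves $D_{x_0}$ off itself, and if $f\in N\setminus\{1\}$, then $f$ acts nontrivially on $D_{x_0}$ by Lemma \ref{radial}(3).

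For every $z\in Z$ we have $r_{\bar fz}\leq E^{2Q|\bar f|}r_z$. By Lemmas \ref{radial}(2) and \ref{lift}, for every finite $Z'\subset Z$ the induced map $X(\bar f^{-1}Z')\to X(Z')$ is $L_f$-Lipschitz, where $L_f$ depends on neither $Z'$ nor $j$. Taking the supremum over $Z'$ shows that $f$ is $L_f$-Lipschitz on $X(Z)$. The same applies to $f^{-1}$.

Now $\rho_j(f)=F\circ f\circ F^{-1}$ and $h_j=\pi\circ F^{-1}$ have all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $G=\Mod^\pm(S_g)$, $N=\cI(S_g)$ and $\Gamma=\Psi(G)\leq\GL(2g,\Z)$. The group $\Gamma$ acts faithfully and smoothly on $\Sph^{2g-1}$. By Theorem \ref{orderable} and Lemma \ref{diophlemma}, Theorem \ref{general} applies. Its conclusions (2) and (4) imply that $\rho_j(f)\to\rho_0(f)$ uniformly. They also imply that $h_j$ is homotopic to the identity, so that $\rho_j(f)$ and $\rho_0(f)$ have the same degree. This degree is $1$ for $f\in\Mod(S_g)$.
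\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The actions exist by Theorem \ref{orderable}, Lemma \ref{diophlemma} and Theorem \ref{general}. Bridson and Vogtmann \cite{BV} proved that for $m\geq3$, the subgroup of $\Aut(F_m)$ consisting of elements of determinant $1$ has no nontrivial action by homeomorphisms on $\Sph^n$ when $n<m-1$. This gives the lower bound for $\Aut(F_m)$ and $\Out(F_m)$.

The group $\Mod(S_2)$ contains the quaternion group of order $8$, acting on the curve $y^2=x^5-x$. Every finite group of homeomorphisms of $\Sph^2$ is conjugate into $\mathrm O(3)$; see \cite{Kol}. The quaternion group does not embed in $\mathrm O(3)$. So $\Mod(S_2)$ has no faithful action on $\Sph^2$ or, by suspension, on a sphere of smaller dimension.
\end{proof}

\section{Obstructions to Higher Regularity}\label{obstruction}

In this section $g\geq3$ and $n=2g-1$. Both parts of Theorem \ref{rigid} use the rescaling of displacements from Thurston's stability theorem \cite{Thu}. For part (1), the idea is to stretch a fiber of $h$ indefinitely while keeping it near a point at which the derivatives are known.

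\begin{proof}[Proof of Theorem \ref{rigid}(1)]
Let $\rho$ be the action and $h$ the equivariant map. Let $Z$ be the countable invariant set of points whose fiber is not a single point, and put $Y=h^{-1}(\Sph^n\setminus Z)$. Since $h$ is a closed map, it restricts to a homeomorphism $Y\to\Sph^n\setminus Z$.

The group $N=G\cap\cI(S_g)$ fixes $Y$ pointwise. Suppose that it acts nontrivially. Then $h^{-1}(Z)$ contains a nonempty open set, so by Baire's theorem some fiber has nonempty interior. By equivariance and Lemma \ref{minimal}, the points whose fibers have nonempty interior are dense. We derive a contradiction.

\smallskip\noindent\emph{Step 1: A linear representation.}
Let $V$ be the span of $a_1,b_1,a_2,b_2$, and let $V^\perp$ be its symplectic complement. We regard $\Sp(4,\R)$ as acting on $V$ and fixing $V^\perp$. Put $\Gamma=\Psi(G)\cap\Sp(4,\Z)$. Since $\dim V^\perp\geq2$, there is a unit vector $v\in V^\perp\setminus Z$. The point $x=h^{-1}(v)$ is fixed by $G\cap\Psi^{-1}(\Gamma)$. By compactness, the preimages of the neighborhoods of $v$ form a neighborhood basis at $x$. We work in a chart centered at $x$.

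We claim that $D_x\rho(\tau)=I$ for $\tau\in N$. Otherwise some coordinate of $\rho(\tau)-\id$ has nonzero differential at $x$, so near $x$ the set $Y$ lies in a $C^1$ hypersurface. But all except countably many round $(n-1)$-spheres centered at $v$ miss $Z$. Their preimages are topological $(n-1)$-spheres in $Y$ arbitrarily close to $x$. This is impossible, as $\Sph^{n-1}$ does not embed in $\R^{n-1}$.

The derivative at $x$ therefore defines a homomorphism $\delta\colon\Gamma\to\GL(n,\R)$. By Theorem \ref{super}, after replacing $\Gamma$ by a finite-index subgroup we may assume that $\delta$ is the restriction of a rational representation of $\Sp(4,\R)$.

\smallskip\noindent\emph{Step 2: The representation $\delta$ is nontrivial.}
The group $\Gamma$ acts on $Y$. Its fixed set for the symplectic action is nowhere dense, so there are points $y_j\in Y$ that converge to $x$ and are not fixed by $\Gamma$. Let $\varepsilon_j>0$ be the maximum of $|\gamma y_j-y_j|$ over a finite symmetric generating set of $\Gamma$. If $\delta$ were trivial, continuity of the derivatives at $x$ would give
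\[
\gamma\gamma'y_j-y_j=(\gamma y_j-y_j)+(\gamma'y_j-y_j)+o(|\gamma'y_j-y_j|)
\]
for all $\gamma,\gamma'\in\Gamma$. Along a subsequence, the maps $\gamma\mapsto(\gamma y_j-y_j)/\varepsilon_j$ would then converge to a nonzero homomorphism $\Gamma\to\R^n$. This contradicts Theorem \ref{super}.

\smallskip\noindent\emph{Step 3: Orbits that stay near $v$.}
Write $(s,u,t,w)$ for the vector $sa_1+u+tb_1+w$, where $u$ lies in the span $\R^2$ of $a_2,b_2$ and $w\in V^\perp$. For $m\in\R^2$ and $k\in\R$, define
\[
\nu_{m,k}(s,u,t,w)=(s+\omega(m,u)+kt,\ u+tm,\ t,\ w).
\]
These maps form a unipotent subgroup $\mathcal H$ of $\Sp(4,\R)$. Since $\nu_{m,k}^q=\nu_{qm,qk}$, there is $q\geq1$ such that $\nu_{m,k}\in\Gamma$ for all $m\in q\Z^2$ and $k\in q\Z$. The group $\Gamma$ also contains an element
\[
\alpha(s,u,t,w)=(s,Au,t,w),
\]
where $A\in\SL(2,\Z)$ has trace greater than $2$. This element normalizes $\mathcal H$.

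Let $B_\varepsilon\subset\Sph^n$ be the set of directions of the vectors satisfying
\[
0<t<\varepsilon,\qquad|s|\leq qt,\qquad|u|_\infty\leq qt,\qquad|w-v|<\varepsilon .
\]
This set has nonempty interior, and it shrinks to $v$ as $\varepsilon\to0$. Given such a vector, choose $m\in q\Z^2$ with $|Au+tm|_\infty\leq qt$, and then choose $k\in q\Z$ with $|s+\omega(m,Au)+kt|\leq qt$. Both $m$ and $k$ are bounded in terms of $q$ and $A$. Hence there is a finite set $\mathcal F\subset\Gamma$ of elements $\nu_{m,k}\alpha$, independent of $\varepsilon$, such that
\begin{equation}\label{return}
\text{for every }z\in B_\varepsilon\text{ there is }\gamma\in\mathcal F\text{ with }\gamma z\in B_\varepsilon .
\end{equation}

\smallskip\noindent\emph{Step 4: An expanding cone.}
Since $\delta$ is a nontrivial rational representation, $\delta(\alpha)$ is diagonalizable with positive eigenvalues, has determinant $1$, and is not the identity. Write $\R^n=W_+\oplus W_-$, where $W_+\neq0$ is the sum of the eigenspaces with eigenvalue greater than $1$ and $W_-$ is the sum of the others. Let $1+2\eta$ be the least eigenvalue on $W_+$.

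The unipotent group $\delta(\mathcal H)$ determines a filtration of $\R^n$, in which each layer consists of the vectors fixed modulo the previous one. This filtration is preserved by $\delta(\alpha)$. In an adapted eigenbasis, $\delta(\alpha)$ is diagonal and $\delta(\mathcal H)$ is upper unitriangular. By rescaling the basis vectors, we can make any finitely many elements of $\delta(\mathcal H)$ as close to the identity as we wish. Thus we may assume that $\delta(\gamma)$ is within $\eta/2$ of $\delta(\alpha)$ for all $\gamma\in\mathcal F$. Here we use the operator norm for the norm $\max(|\xi_+|,|\xi_-|)$, where $\xi_\pm\in W_\pm$ are the components of $\xi$ and the basis is taken to be orthonormal.

Choose a lift $\tilde\gamma\in G$ of each $\gamma\in\mathcal F$. Choose a bounded convex neighborhood $O$ of $x$ in the chart on which every $D\rho(\tilde\gamma)$ is within $\eta$ of $\delta(\alpha)$. Let $y,y'\in O$, and suppose that $\xi=y'-y$ satisfies $|\xi_-|\leq|\xi_+|$. Then $\xi'=\rho(\tilde\gamma)y'-\rho(\tilde\gamma)y$ satisfies
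\begin{equation}\label{cone}
|\xi'_-|\leq(1+\eta)|\xi_+|\leq|\xi'_+| .
\end{equation}

Take $\varepsilon$ so small that $h^{-1}(B_\varepsilon)\subset O$. Some fiber over $B_\varepsilon$ has nonempty interior, so it contains distinct points $y,y'$ with $y'-y\in W_+$. By \eqref{return}, we can apply an infinite sequence of the maps $\rho(\tilde\gamma)$ so that the two points always lie in a common fiber over $B_\varepsilon$, and hence in $O$. By \eqref{cone}, their distance tends to infinity. This contradicts the boundedness of $O$.
\end{proof}

For part (2) we look at a point of maximal displacement, as McCarthy \cite{McC} does for abelian-by-cyclic groups.

\begin{proof}[Proof of Theorem \ref{rigid}(2)]
By Theorem \ref{johnson}, $\cI(S_g)$ has a finite symmetric generating set $\{\tau_i\}$. Let $\varepsilon_j$ be the maximum of $|\rho_j(\tau_i)y-y|$ over all $i$ and $y$, attained at a point $y_j$. Then $\varepsilon_j\to0$. Suppose that $\varepsilon_j>0$ for infinitely many $j$, and pass to these $j$.

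For $\tau\in\cI(S_g)$, the Lipschitz constant of $\rho_j(\tau)-\id$ tends to $0$. As in Step 2 above, along a subsequence $y_j$ converges to a point $z$, and
\[
\varphi(\tau)=\lim_j\frac{\rho_j(\tau)y_j-y_j}{\varepsilon_j}
\]
defines a nonzero homomorphism $\cI(S_g)\to T_z\Sph^n$. We regard it as a linear map $\varphi\colon U\to T_z\Sph^n\subset H$, and put $\Xi=z\wedge\varphi\in\Hom(U,\Lambda^2H)$. Note that $\Xi\neq0$.

Let $f\in\Mod(S_g)$ and $\gamma=\Psi(f)$. The vector
\[
\rho_j(f)\rho_j(f^{-1}\tau_if)y_j-\rho_j(f)y_j=\rho_j(\tau_i)\rho_j(f)y_j-\rho_j(f)y_j
\]
has length at most $\varepsilon_j$. Dividing by $\varepsilon_j$ and using the convergence in the Lipschitz norm, we get $|D_z\rho_0(f)\,\varphi(f^{-1}\tau_if)|\leq1$. Now $|D_z\rho_0(f)\xi|=|\gamma z\wedge\gamma\xi|/|\gamma z|^2$, where $\gamma$ acts linearly, and the classes of the $\tau_i$ span $U$. Hence there is a constant $C$ with
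\begin{equation}\label{growth}
|\gamma\cdot\Xi|\leq C|\gamma z|^2\qquad\text{for all }\gamma\in\Sp(2g,\Z).
\end{equation}

Let $W$ be the span of the $\Sp(2g,\Z)$-orbit of $\Xi$. By Zariski density, it is a representation of $\Sp(2g,\R)$. Let $J$ be the element of the Lie algebra with $Jb_i=a_i$ and $Ja_i=0$. Apply \eqref{growth} to $(I+kJ)\gamma=\exp(kJ)\gamma$, for $k\in\Z$. It shows that the polynomial $k\mapsto\exp(kJ)\gamma\cdot\Xi$ has degree at most $2$. Therefore the action of $J$ on $W$ has cube zero.

The element $J$ belongs to an $\mathfrak{sl}_2$-triple whose semisimple element acts by $1$ on the $a_i$ and by $-1$ on the $b_i$. Consequently, on the irreducible representation $[\lambda]$ with highest weight $\lambda_1\geq\dots\geq\lambda_g$, the $(\sum\lambda_i)$th power of $J$ is nonzero. So every constituent of $W$ has $\sum\lambda_i\leq2$. Since $-I$ acts on $W$ by $-1$, this sum is odd. Thus $W$ is a sum of copies of $H$.

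We have $U=[1,1,1]$, $\Lambda^2H=[1,1]\oplus[0]$ and
\[
H\otimes U=[2,1,1]\oplus[1,1,1,1]\oplus[1,1],
\]
where the middle term is absent if $g=3$. So $H$ occurs exactly once in $\Hom(U,\Lambda^2H)$, as the space of interior products with linear forms. Hence $\Xi$ is the interior product with a nonzero linear form on $H$. After a real symplectic change of basis, this form is the coefficient of $a_1$. The element $a_1\wedge(a_2\wedge b_2-a_3\wedge b_3)$ lies in $U$, and $\Xi$ sends it to $a_2\wedge b_2-a_3\wedge b_3$, whose exterior square is nonzero. But every value of $\Xi=z\wedge\varphi$ has exterior square zero. This contradiction shows that $\varepsilon_j=0$ for all large $j$.
\end{proof}

\begin{thebibliography}{CINS23}

\bibitem[And65]{And} S. Andreadakis, \emph{On the automorphisms of free groups and free nilpotent groups}, Proc. London Math. Soc. (3) \textbf{15} (1965), 239--268.

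\bibitem[BL94]{BL} H. Bass and A. Lubotzky, \emph{Linear-central filtrations on groups}, Contemp. Math. \textbf{169} (1994), 45--98.

\bibitem[BMS67]{BMS} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\mathrm{SL}_n$ $(n\geq3)$ and $\mathrm{Sp}_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem[BM22]{BM} J. Bowden and K. Mann, \emph{$C^0$ stability of boundary actions and inequivalent Anosov flows}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022).

\bibitem[BV11]{BV} M. R. Bridson and K. Vogtmann, \emph{Actions of automorphism groups of free groups on homology spheres and acyclic manifolds}, Comment. Math. Helv. \textbf{86} (2011), 73--90.

\bibitem[BRW24]{BRW} A. Brown, F. Rodriguez Hertz and Z. Wang, \emph{Boundary actions by higher-rank lattices: classification and embedding in low dimensions, local rigidity, smooth factors}, arXiv:2405.16202.

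\bibitem[CL21]{CL} L. Chen and J. Lanier, \emph{Constraining mapping class group homomorphisms using finite subgroups}, arXiv:2112.07843.

\bibitem[CINS23]{CINS} C. Connell, M. Islam, T. Nguyen and R. Spatzier, \emph{Boundary actions of lattices and $C^0$ local semi-rigidity}, arXiv:2303.00543.

\bibitem[DKN07]{DKN} B. Deroin, V. Kleptsyn and A. Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. \textbf{199} (2007), 199--262.

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem[Joh83]{J1} D. Johnson, \emph{The structure of the Torelli group I: a finite set of generators for $\mathcal I$}, Ann. of Math. (2) \textbf{118} (1983), 423--442.

\bibitem[Joh85]{J3} D. Johnson, \emph{The structure of the Torelli group III: the abelianization of $\mathcal I$}, Topology \textbf{24} (1985), 127--144.

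\bibitem[KKL24]{KKL} M. Kapovich, S. Kim and J. Lee, \emph{Structural stability of meandering-hyperbolic group actions}, J. Inst. Math. Jussieu \textbf{23} (2024).

\bibitem[Kol06]{Kol} B. Kolev, \emph{Sous-groupes compacts d'hom\'eomorphismes de la sph\`ere}, Enseign. Math. (2) \textbf{52} (2006), 193--214.

\bibitem[Mar91]{Mar} G. A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem[McC10]{McC} A. McCarthy, \emph{Rigidity of trivial actions of abelian-by-cyclic groups}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1395--1403.

\bibitem[Mes92]{Mess} G. Mess, \emph{The Torelli groups for genus $2$ and $3$ surfaces}, Topology \textbf{31} (1992), 775--790.

\bibitem[Sou10]{Sou} J. Souto, \emph{A remark on the action of the mapping class group on the unit tangent bundle}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{19} (2010), 589--601.

\bibitem[Thu74]{Thu} W. P. Thurston, \emph{A generalization of the Reeb stability theorem}, Topology \textbf{13} (1974), 347--352.

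\bibitem[Wan26]{W} S. Wang, \emph{A faithful action of the mapping class group $\mathrm{Mod}(S_g)$ on the $(2g-1)$-sphere}, arXiv:2610.10577.

\end{thebibliography}

\end{document}
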